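\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{expl}[equation]{Example}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Stable classification of Frobenius manifolds]{Weighted projective
spaces and the stable classification of semisimple Frobenius manifolds}
\author{Claude}
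\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify semisimple Frobenius manifolds with integral Stokes matrices, up
to tensor product with the orbifold quantum cohomology of weighted projective
spaces.
\begin{itemize}
\item Two exceptional bases of a lattice become mutation equivalent after
product with some weighted projective space if and only if they have the same
type, an elementary congruence invariant.
\item Consequently, two such Frobenius manifolds with the same classical limit
(lattice and type included) become analytic continuations of each other after
product with some weighted projective space.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}

A semisimple Frobenius manifold carries a Stokes matrix, which is defined up to
an action of the braid group \cite{D1,D2}. In the examples coming from
singularity theory this matrix is integral, and B.~Dubrovin \cite{D3}
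conjectured that for quantum cohomology it is the Euler matrix of a full
exceptional collection. S.~Cecotti and C.~Vafa \cite{CV} proposed to classify
massive $N=2$ theories through the braid orbits of integral Stokes matrices.
A.~Bondal and A.~Polishchuk \cite{BP} met the same orbits in the study of
exceptional bases of Grothendieck groups.

In \cite{M}, E.~Mann compared the orbifold quantum cohomology of the weighted
projective space $\PP(w)=\PP(w_0,\dots,w_n)$ with the Frobenius manifold of a
Laurent polynomial. He first identified the classical limits. He then
identified the Frobenius manifolds, using Gromov--Witten invariants computed in
\cite{CCLT}.

It is natural to ask how much of the second step is forced by the first one,
once the classical limit is equipped with its integral structure. We show that
all of it is, for arbitrary semisimple Frobenius manifolds with integral Stokes
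matrices, provided that one multiplies by a suitable weighted projective space.

We begin with the statement for lattices. An \emph{Euler lattice} is a free
$\ZZ$-module $L$ of finite rank with a bilinear form $\chi$. We put
$(x,y):=\chi(x,y)+\chi(y,x)$. A sequence $E=(e_1,\dots,e_r)$ is
\emph{exceptional} if its Gram matrix $(\chi(e_i,e_j))$ is upper
unitriangular. We write $E\sim E'$ if $E'$ is obtained from $E$ by mutations
and changes of signs. For an exceptional basis $E$, let $A_E(e_i)\subset L$ be
the span of the orbit of $e_i$ under the group generated by the reflections
$x\mapsto x-(x,e_j)e_j$. The \emph{type} of $E$ is the multiset of sublattices
\[
\{A_E(e_1),\dots,A_E(e_r)\}.
\]
It is read off from the Gram matrix (Lemma \ref{lem:type}). We call $E$
\emph{primitive} if all these sublattices are equal to $L$. This means that,
for every prime $p$, the graph joining $i$ to $j$ when $p\nmid(e_i,e_j)$ is
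connected.

Put $\mu:=w_0+\dots+w_n$. The classes of $\cO,\cO(1),\dots,\cO(\mu-1)$ form an
exceptional basis $B_w$ of $K_0(\PP(w))$. The following theorem is proved in
Section \ref{sec:latticeproof}.

\begin{thm}[Lattice correspondence]\label{thm:lattice}
Let $E$ and $E'$ be exceptional bases of an Euler lattice $L$. The following
conditions are equivalent.
\begin{enumerate}
\item The bases $E$ and $E'$ have the same type.
\item There are weights $w$ such that $E\otimes B_w\sim E'\otimes B_w$ in
$L\otimes K_0(\PP(w))$.
\end{enumerate}
In particular, {\rm(2)} holds whenever $E$ and $E'$ are primitive.
\end{thm}

We call a semisimple Frobenius manifold \emph{integral} if its Stokes matrices
are. Its Stokes bases then span an Euler lattice of flat sections of the
Dubrovin connection. Its \emph{classical limit} is the germ of this connection
at its regular singular point, with the pairing, the unit, the lattice and the
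type (Definition \ref{defi:classical}). For quantum cohomology, the germ
depends only on the graded cohomology and on the cup product by $c_1$, and the
lattice is conjectured to be the $\widehat\Gamma$-lattice of \cite{I}.

\begin{thm}[Quantum correspondence]\label{thm:quantum}
Let $M$ and $M'$ be integral Frobenius manifolds with isomorphic classical
limits. There are weights $w$ such that $M'\otimes QH(\PP(w))$ is isomorphic to
an analytic continuation of $M\otimes QH(\PP(w))$.
\end{thm}

Analytic continuation does not change the classical limit. So the classical
limit is a complete invariant of integral Frobenius manifolds, when both are
taken up to products with weighted projective spaces. Theorem
\ref{thm:lattice} also reduces Dubrovin's conjecture on Stokes matrices, in
the same stable sense, to an isometry of lattices.

\begin{cor}\label{cor:dubrovin}
Let $\cX$ be a smooth projective variety or orbifold with a full exceptional
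collection whose classes form a primitive basis.
\begin{enumerate}
\item For every primitive exceptional basis $E'$ of $K_0(\cX)$, there are
weights $w$ such that $E'\otimes B_w$ is the sequence of classes of a full
exceptional collection on $\cX\times\PP(w)$.
\item Suppose that $QH(\cX)$ is an integral Frobenius manifold with primitive
Stokes bases, whose lattice is isometric to $K_0(\cX)$. Then, for some $w$,
every Stokes matrix of $QH(\cX\times\PP(w))$ is the Euler matrix of a full
exceptional collection on $\cX\times\PP(w)$.
\end{enumerate}
\end{cor}

Earlier classification results concern small ranks or special lattices; see
\cite{CV}, D.~Nogin \cite{N}, and Y.-W.~Fan and J.~P.~Whang \cite{FW}. For
derived categories, transitivity of mutations is known to fail \cite{CHS,Kr}.
Dubrovin's conjecture and its refinement \cite{GGI} have been checked family by
family, for instance in \cite{TU,FZ,HKLS}.

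The closest precedent for our results is the stable classification of Lefschetz
fibrations by D.~Auroux \cite{A}, where one stabilizes by fibre sums. Sections
\ref{sec:central} and \ref{sec:spare} adapt an idea of that paper and of the
Conway--Parker theorem \cite[Appendix]{FV}: enough spare factors turn a
relation in a central extension into a sequence of Hurwitz moves. The use of
Eichler transformations to control reflection groups follows W.~Ebeling
\cite{E}. These methods give an equivalence only modulo the radical of a
symmetric form. The new points are the lifting of this equivalence, and its
realization inside a tensor product. The latter rests on the fact that
weighted projective spaces contain every integral Stokes matrix (Proposition
\ref{prop:universal}).

Our results are stable ones. The weights depend on the pair to be compared, and
we give no bound for them. The factor $\PP(w)$ cannot be removed from Theorem
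\ref{thm:lattice} (Example \ref{ex:necessary}). We do not classify the braid
orbits themselves, and we do not prove Dubrovin's conjecture for $\cX$.

Section \ref{sec:recalls} gathers the facts that we need on mutations,
Frobenius manifolds and arithmetic groups. Section \ref{sec:wps} deals with
weighted projective spaces. In Section \ref{sec:group}, we compare two
exceptional bases inside a large reflection group. In Section \ref{sec:lift},
we lift this comparison to a tensor product. The two correspondences are proved
in the last section.

\section{Recalls on mutations and Frobenius manifolds}\label{sec:recalls}

\subsection{Mutations}

A \emph{quadratic lattice} is a free $\ZZ$-module $V$ of finite rank with an
integral quadratic form $q$, possibly degenerate. We put
$(x,y):=q(x+y)-q(x)-q(y)$. A \emph{root} is a vector $v$ with $q(v)=1$, and its
reflection is $r_v(x):=x-(x,v)v$. We denote by $U$ the hyperbolic plane. Its
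standard basis $f,f'$ satisfies $q(f)=q(f')=0$ and $(f,f')=1$.

A \emph{move} on a finite sequence of roots is a change of sign of one member,
a mutation $(a,b)\mapsto(b,r_ba)$ of two adjacent members, or the inverse of a
mutation. The equivalence relation generated by the moves is denoted by $\sim$.
Moves commute with linear maps which preserve $q$.

An Euler lattice is a quadratic lattice for $q(x):=\chi(x,x)$, and moves
preserve exceptional sequences. In an exceptional sequence we have
$\chi(e_i,e_j)=(e_i,e_j)$ for $i<j$, so the symmetric form determines the Gram
matrix. We write $\langle X\rangle$ for the span of a sequence $X$.

\begin{lem}\label{lem:sub}
Let $(Z_0,X_1,Z_1,\dots,X_k,Z_k)$ be an exceptional sequence cut into segments,
and let $X_i'$ be an exceptional basis of $\langle X_i\rangle$. If
$(X_1,\dots,X_k)\sim(X_1',\dots,X_k')$, then
\[
(Z_0,X_1,Z_1,\dots,X_k,Z_k)\sim(Z_0,X_1',Z_1,\dots,X_k',Z_k).
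\]
\end{lem}

\begin{proof}
Moving a member $z$ to the right across a segment $X$ leaves $X$ unchanged. It
replaces $z$ by the unique $z'\in z+\langle X\rangle$ such that
$\chi(z',\langle X\rangle)=0$, and $z'$ depends on $X$ only through its span.
Move all the members of the $Z_i$ to the right end. The two sequences become
$(X_1,\dots,X_k,Z)$ and $(X'_1,\dots,X'_k,Z)$ with the same $Z$.
\end{proof}

A tensor product of Euler lattices carries the product form. We put
$E\otimes b:=(e_1\otimes b,\dots,e_r\otimes b)$ and we call this segment a
\emph{block}. For $B=(b_1,\dots,b_s)$, we put
$E\otimes B:=(E\otimes b_1,\dots,E\otimes b_s)$.

\begin{lem}\label{lem:swap}
Let $E,E'$ be exceptional bases of $L$, and let $(a,b)$ be an exceptional pair
in another Euler lattice.
\begin{enumerate}
\item We have $(E\otimes a,E'\otimes b)\sim(E'\otimes b,E\otimes r_ba)$. In
particular, $B\sim B'$ implies $E\otimes B\sim E\otimes B'$.
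\item If $\chi(a,b)=\pm1$, then
$(E\otimes a,E'\otimes b)\sim(E'\otimes a,E\otimes b)$.
\end{enumerate}
\end{lem}

\begin{proof}
The vector $x\otimes r_ba$ lies in $x\otimes a+L\otimes b$, and
$\chi(x\otimes r_ba,L\otimes b)=0$. This proves (1). For (2), we may assume
that $\chi(a,b)=1$. Three mutations give
\[
(a,b)\mapsto(b,a-b)\mapsto(a-b,a)\mapsto(a,-b),
\]
and by (1) each of them exchanges the positions of $E$ and $E'$.
\end{proof}

\begin{lem}\label{lem:type}
Let $E$ be an exceptional basis of $L$.
\begin{enumerate}
\item We have $A_E(e_i)=\bigoplus_jI_{ij}e_j$. Here $I_{ii}=\ZZ$, and $I_{ij}$
is the ideal generated by the products
$(e_{i_0},e_{i_1})\cdots(e_{i_{k-1}},e_{i_k})$ with $i_0=i$ and $i_k=j$.
\item The type is invariant under moves.
\item If $B$ is an exceptional basis of an Euler lattice $G\neq0$, then the
type of $E\otimes B$ determines the type of $E$.
\end{enumerate}
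\end{lem}

\begin{proof}
(1) If $ke_j\in A_E(e_i)$, then $k(e_j,e_l)e_l=ke_j-r_{e_l}(ke_j)$ lies in
$A_E(e_i)$. So the right-hand side is contained in $A_E(e_i)$. It also contains
$e_i$ and it is stable under the reflections.

(2) A move preserves the group generated by the reflections. Up to order, it
replaces each member by a vector of the same orbit.

(3) Put $A:=A_E(e_i)$. By (1), the vectors $\chi(x,e_j)e_j$ and
$\chi(e_j,x)e_j$ lie in $A$ for all $x\in A$. Hence $A\otimes G$ is stable
under the reflections in the members of $E\otimes B$. For $b\in B$ we get
\[
A\otimes b\subset A_{E\otimes B}(e_i\otimes b)\subset A\otimes G .
\]
So $A$ is the sum of the images of $A_{E\otimes B}(e_i\otimes b)$ under the
maps $\id\otimes\lambda$, where $\lambda$ runs over the linear forms on $G$.
\end{proof}

Let $\pi:\Lambda\to V$ be a linear map of quadratic lattices which preserves
$q$. In a sequence of roots of $\Lambda$, a \emph{twin} is a pair of adjacent
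members $(a,a')$ with $\pi(a)=\pi(a')$. Its \emph{difference} $\delta:=a'-a$
satisfies $(\delta,\Lambda)=0$. When no map is specified, we take $\pi=\id$.

\begin{lem}\label{lem:twin}
A twin can be moved to any position in the sequence. Its image $\pi(a)$ can be
replaced by its image under any product of reflections $r_{\pi(x)}$, where $x$
runs over the other members. These operations preserve $\delta$, and they
change the other members only by multiples of $\delta$.
\end{lem}

\begin{proof}
A direct computation gives $r_{a'}r_ax=x+(x,a)\delta$. Hence
\begin{equation}\label{eq:twin}
(x,a,a')\sim(a,a',x+(x,a)\delta),\qquad (a,a',x)\sim(x,r_xa,r_xa').
\end{equation}
Moreover $r_xa'-r_xa=r_x\delta=\delta$.
\end{proof}

\begin{lem}\label{lem:coxeter}
Let $E$ be an exceptional basis of $L$, and let $V$ be a quadratic lattice
containing $(L,q)$. For $v\in V$, we have $r_{e_1}\cdots r_{e_r}(v)=v-x$, where
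$x\in L$ is determined by $\chi(y,x)=(y,v)$ for all $y\in L$. In particular,
this product of reflections does not depend on $E$.
\end{lem}

\begin{proof}
Write $r_{e_i}\cdots r_{e_r}(v)=v-\sum_{j\geq i}x_je_j$. Then
$x_i=(e_i,v)-\sum_{j>i}\chi(e_i,e_j)x_j$, which says that
$\chi(e_i,x)=(e_i,v)$.
\end{proof}

\subsection{Frobenius manifolds}\label{sec:frob}

We refer to \cite[Lecture 4]{D2} and \cite[Section 2]{GGI} for this part. Let
$(M,\star,\mathbf 1,g,\mathfrak E)$ be a germ of Frobenius manifold of
dimension $r$, at a point where $\mathfrak E\star$ has distinct eigenvalues
$u_1,\dots,u_r$. These eigenvalues are coordinates on $M$, and the vector
fields $\partial_{u_i}$ are the idempotents of $\star$. Let $\Psi_i$ be a
multiple of $\partial_{u_i}$ of length one. Then
$\partial_{u_i}=g(\mathbf 1,\Psi_i)\Psi_i$.

Let $H$ be the space of flat vector fields, and let $\Theta$ be the grading
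operator, normalized to be skew-adjoint. The Dubrovin connection is
\[
\nabla_\xi=\partial_\xi+z^{-1}\xi\star,\qquad
\nabla_{z\partial_z}=z\partial_z-z^{-1}\mathfrak E\star+\Theta .
\]
Its multivalued flat sections carry the bilinear form
$\chi(s,s'):=g(s(e^{-i\pi}z),s'(z))$.

After a small displacement of the base point, the imaginary parts of the $u_i$
are distinct. There are then unique flat sections $y_i$ such that
$e^{u_i/z}y_i\to\Psi_i$ when $z\to0$ in a sector
$|\arg z|<\pi/2+\varepsilon$. When they are ordered according to the imaginary
parts of the $u_i$, their Gram matrix is upper unitriangular. They form the
\emph{Stokes basis}, and their Gram matrix is the \emph{Stokes matrix}.

The germ $M$ extends to the complement of a hypersurface in the universal cover
of $\{u\in\CC^r\mid u_i\neq u_j\}$. The Stokes bases met along this analytic
continuation are exactly the bases obtained from the initial one by moves. If
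$M$ is integral, they all span the same Euler lattice $L_M$ and they all have
the same type.

\begin{defi}\label{defi:classical}
An \emph{isomorphism of classical limits} between integral Frobenius manifolds
$M$ and $M'$ is a family of isomorphisms $\Xi(z):H\to H'$, holomorphic near
$z=\infty$, such that
\begin{enumerate}
\item $\Xi$ intertwines the operators $\nabla_{z\partial_z}$ at the base
points;
\item $g'(\Xi(-z)\,\cdot\,,\Xi(z)\,\cdot\,)=g$ and
$\Xi(\infty)\mathbf 1=\mathbf 1'$;
\item $\Xi$ maps $L_M$ onto $L_{M'}$, and it maps the type of the Stokes bases
of $M$ to that of $M'$.
\end{enumerate}
\end{defi}

Parallel transport along a path in $M$ has the form $\id+O(z^{-1})$. So the
classical limit is invariant under analytic continuation.

The tensor product of two germs of Frobenius manifolds is defined in \cite{Ka}.
At its base point, the metric, the unit and the operator $\nabla_{z\partial_z}$
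are the tensor products of those of the factors. We write $QH(\cX)$ for the
Frobenius manifold of the orbifold quantum cohomology of $\cX$. The product
formula \cite{AJT} gives $QH(\cX\times\cX')=QH(\cX)\otimes QH(\cX')$.

\subsection{Arithmetic groups}

We will use two known theorems.

\begin{thm}[\cite{Bo}]\label{thm:borel}
There is an integer $h\geq3$ with the following property. If $V$ is a
non-degenerate quadratic lattice containing $U^h$, and if $W\subset O(V)$ has
finite index, then $H_2(W,\QQ)=0$.
\end{thm}

Indeed, A.~Borel shows that $H^2(W,\mathbb R)$ is spanned by invariant
$2$-forms on the symmetric space when the $\QQ$-rank is large. There are no
such forms, since this space is irreducible and not Hermitian. We fix $h$ from
now on.

\begin{thm}[\cite{Va,R}; see also {\cite[Theorem 1.1]{BM}}]\label{thm:horo}
Let $\mathbf G$ be an absolutely almost simple $\QQ$-group of $\QQ$-rank at
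least $2$. Let $\mathbf N^{\pm}$ be the unipotent radicals of two opposite
proper parabolic $\QQ$-subgroups. A subgroup of $\mathbf G(\ZZ)$ which contains
subgroups of finite index of $\mathbf N^+(\ZZ)$ and $\mathbf N^-(\ZZ)$ has
finite index in $\mathbf G(\ZZ)$.
\end{thm}

\section{Stokes matrices of weighted projective spaces}\label{sec:wps}

Define integers $c_k$ by
\[
\prod_{i=0}^n(1-t^{w_i})=\sum_{k}c_kt^k ,
\]
and put $C(w):=(c_{j-i})_{0\leq i,j<\mu}$. This matrix is upper unitriangular.
Counting monomials shows that the Gram matrix of $B_w$ is $C(w)^{-1}$.

\begin{prop}[{\cite[Theorem 5.1]{TU}}; see also \cite{CP,I}]\label{prop:stokes}
The Frobenius manifold $QH(\PP(w))$ is integral, and $C(w)^{-1}$ is one of its
Stokes matrices.
\end{prop}

\begin{proof}
We recall the argument, which needs no hypothesis on the weights. Put
$\zeta:=e^{2i\pi/\mu}$. By \cite{M}, at the origin, $\mathfrak E\star$ permutes
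cyclically the lines spanned by a basis indexed by $j=0,\dots,\mu-1$. In this
basis, $g$ pairs the indices whose sum is $n$ modulo $\mu$, and
$\Theta=\diag(j-\mu s(j)-n/2)$. Here $s(j)$ runs over the fractions $\ell/w_i$
with $0\leq\ell<w_i$. It follows that
\[
(\varrho y)(z):=\diag(\zeta^{j-n/2})\,y(\zeta z)
\]
is an isometry of the space of flat sections. Its eigenvalues are the
$e^{2i\pi s(j)}$. So $\varrho$ and $\varrho^{-1}$ both have characteristic
polynomial $\prod_i(t^{w_i}-1)$.

The eigenvalues of $\mathfrak E\star$ form a regular polygon. The outward
radial rays from its vertices form a distinguished system of paths. As in
\cite[Section 5]{GGI}, the associated flat sections form an exceptional basis
equivalent to the Stokes basis. Up to replacing $\varrho$ by its inverse, this
basis is $(y,\varrho y,\dots,\varrho^{\mu-1}y)$. The numbers
$\gamma_k:=\chi(y,\varrho^ky)$ therefore satisfy $\gamma_0=1$ and $\gamma_k=0$
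for $-\mu<k<0$. The Cayley--Hamilton theorem gives $\sum_jc_j\gamma_{k-j}=0$
for all $k$. For $0<k<\mu$, these equations say that
$(\gamma_{j-i})=C(w)^{-1}$.
\end{proof}

Let $(b_1,\dots,b_\mu)$ be an exceptional basis with Gram matrix $S$. Moving
each member to the right across the later ones gives the basis
$(b_\mu^*,\dots,b_1^*)$ defined by $\chi(b_i^*,b_j)=\delta_{ij}$. It satisfies
$\chi(b_i^*,b_j^*)=(S^{-1})_{ji}$. Hence $B_w$ is equivalent to a basis
$B_w^*$ with Gram matrix $C(w)$.

\begin{prop}\label{prop:universal}
Let $S$ be an integral upper unitriangular matrix. For every large enough
integer $\mu$, there are weights $w$ of sum $\mu$ such that $c_1=-1$ and $S$ is
a principal submatrix of $C(w)$.
\end{prop}

\begin{proof}
Let $s$ be the size of $S$, and put $\nu_i:=2^{i+1}$ for $1\leq i\leq s$. The
differences $\nu_j-\nu_i$ with $i<j$ are distinct positive multiples of $4$. We
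want to have $c_{\nu_j-\nu_i}=S_{ij}$.

Start with the single weight $1$, so that $c_1=-1$, and treat the differences
$d$ in increasing order. Adding a weight $d$ decreases $c_d$ by one. Adding a
weight $d-1$ replaces $c_d$ by $c_d-c_1=c_d+1$. Neither operation changes $c_k$
for $k<d-1$. So we can give $c_d$ any value without changing $c_1$ or the
values already fixed. Finally, add one arbitrary weight greater than $\nu_s$.
\end{proof}

\section{The reflection group attached to an exceptional basis}
\label{sec:group}

We call an exceptional basis $E$ \emph{connected} if the graph joining $i$ to
$j$ when $(e_i,e_j)\neq0$ is connected. For two exceptional bases of $L$, we
write $E'\prec E$ if there is a permutation $\sigma$ such that
$e'_j\in A_E(e_{\sigma(j)})$ for all $j$. This holds when $E$ and $E'$ have the
same type. In this section, we assume that $E$ is connected and that
$E'\prec E$.

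\subsection{Construction of the group}

Let $\bar L$ be a second copy of $L$, whose elements are written $\bar y$. For
$1\leq i\leq r$, let $H_i$ be a copy of $A_2\oplus U^h$, where $A_2$ has a
basis of roots $\alpha_i,\beta_i$ with $(\alpha_i,\beta_i)=-1$. We consider the
orthogonal sum
\[
V=V(E):=(L\oplus\bar L)\oplus H_1\oplus\dots\oplus H_r,\qquad
q(x+\bar y):=\chi(x,x)+\chi(x,y).
\]
The sublattice $\bar L$ is isotropic and $(x,\bar y)=\chi(x,y)$. So $V$ is
non-degenerate. Put
\[
Y_i:=\{\alpha_i,\ \beta_i,\ \alpha_i+\bar e_i\}\cup
\{\alpha_i+f\mid f\text{ in the standard basis of }U^h\subset H_i\},
\]
and let $Y$ be the union of the $Y_i$, in some fixed order. Both $(E,Y)$ and
$(E',Y)$ are bases of $V$ made of roots. Let $W$ and $W'$ be the groups
generated by the corresponding reflections.

\begin{prop}\label{prop:group}
\begin{enumerate}
\item The elements of $Y_i$ and the roots contained in $A_E(e_i)$ lie in the
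$W$-orbit of $\alpha_i$.
\item We have $W=W'$.
\item The group $W$ has finite index in $O(V)$.
\end{enumerate}
\end{prop}

\begin{proof}
For an isotropic vector $f$ and for $v$ orthogonal to $f$, the Eichler
transformation is
\[
t(f,v)(x):=x+(x,f)v-(x,v)f-q(v)(x,f)f .
\]
We have $t(f,v)t(f,v')=t(f,v+v')$, and
$\psi\,t(f,v)\psi^{-1}=t(\psi f,\psi v)$ for any isometry $\psi$. If $v$ is a
root, then $t(f,v)=r_vr_{v+f}$.

Fix $i$. Let $f,f'$ be the standard basis of the first plane $U$ in $H_i$, and
let $V_1$ be the orthogonal complement of this plane. Removing $\alpha_i+f$ and
$\alpha_i+f'$ from $(E,Y)$ leaves a basis $\Sigma$ of $V_1$. Put
\[
\cA:=\{v\in V_1\mid t(f,v)\in W\text{ and }t(f',v)\in W\}.
\]
This is a subgroup of $V_1$. It contains $\alpha_i$, and it is stable under
$r_y$ for $y\in\Sigma$. Hence
\begin{equation}\label{eq:propagate}
v\in\cA\text{ and }y\in\Sigma\quad\Longrightarrow\quad(v,y)\,y\in\cA .
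\end{equation}
Let $x\in\cA$ be a root, and suppose that $(x,v)=1$ for some $v\in\cA$. Then
$t(f,x)(f+f')=f'+x$ and $t(f',v)(f'+x)=x$. So $x$ lies in the orbit of $f+f'$.
By \eqref{eq:propagate} we have $\beta_i\in\cA$, so this applies to
$x=\alpha_i$ and $v=-\beta_i$. We have shown that
\begin{equation}\label{eq:orbit}
x,v\in\cA,\quad q(x)=1,\quad(x,v)=1\quad\Longrightarrow\quad x\in W\alpha_i .
\end{equation}
The same statements hold for the subgroup $\cA'$ defined with $E'$ and $W'$.

(1) Two roots $a,b$ with $(a,b)=-1$ satisfy $r_ar_ba=b$. As $(\beta_i,y)=-1$
for every other $y\in Y_i$, the set $Y_i$ lies in $W\alpha_i$.

Apply \eqref{eq:propagate} successively with $y=\beta_i$,
$\alpha_i+\bar e_i$ and $e_i$. We get $e_i\in\cA$, hence
$A_E(e_i)\subset\cA$. Suppose now that $ke_j\in\cA$. Applying
\eqref{eq:propagate} successively with $y=\alpha_j+\bar e_j$, $\beta_j$ and
$\alpha_j$, we get $k\bar e_j\in\cA$. By Lemma \ref{lem:type}(1), we conclude
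that $\bar x\in\cA$ for all $x\in A_E(e_i)$. If such an $x$ is a root, then
$(x,\bar x)=1$ and \eqref{eq:orbit} applies.

(2) By (1) and the hypothesis $E'\prec E$, we have $W'\subset W$. On the other
hand, $\cA'$ contains $\alpha_i$, $\beta_i$ and $\alpha_i+\bar e_i$, hence also
$\bar e_i$. Lemma \ref{lem:coxeter} gives
$r_{e'_1}\cdots r_{e'_r}(\bar e_i)=\bar e_i-e_i$, so that $e_i\in\cA'$. By
\eqref{eq:orbit} we have $e_i\in W'\alpha_i$, and therefore $r_{e_i}\in W'$.

(3) Any two elements of $\Sigma$ are joined by a chain in $\Sigma$ whose
consecutive products are non-zero, because $E$ is connected. By
\eqref{eq:propagate}, the subgroup $\cA$ has finite index in $V_1$. The groups
$t(f,V_1\otimes\QQ)$ and $t(f',V_1\otimes\QQ)$ are the unipotent radicals of
two opposite parabolic subgroups of $SO(V\otimes\QQ)$. We conclude by Theorem
\ref{thm:horo}.
\end{proof}

\subsection{A central extension}\label{sec:central}

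Put $\Delta:=\bigcup_iW\alpha_i$. This set contains $E$, $E'$ and $Y$. Let
$\widetilde W=\widetilde W(E)$ be the monoid with generators $[v]$ for
$v\in\Delta$ and with relations
\[
[-v]=[v],\qquad[v][v]=1,\qquad[a][b]=[b][r_ba].
\]
It is a group, since its generators are invertible. For a sequence $X$ in
$\Delta$, we denote by $[X]$ the product of the corresponding generators. By
definition, $[X]=[X']$ if and only if $X'$ is obtained from $X$ by moves and by
insertions and deletions of twins $(v,v)$ with $v\in\Delta$.

\begin{lem}\label{lem:torsion}
The element $[E]^{-1}[E']$ of $\widetilde W$ is central and has finite order.
\end{lem}

\begin{proof}
Let $Z$ be the kernel of the surjection $\widetilde W\to W$ which sends $[v]$
to $r_v$. Conjugation by an element with image $\psi\in W$ sends $[v]$ to
$[\psi v]$, so $Z$ is central. It contains $[E]^{-1}[E']$ by Lemma
\ref{lem:coxeter}. A central extension gives an exact sequence
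\[
H_2(W,\ZZ)\longrightarrow Z\longrightarrow H_1(\widetilde W,\ZZ).
\]
The left-hand group is a torsion group by Proposition \ref{prop:group}(3) and
Theorem \ref{thm:borel}. The right-hand group is killed by $2$. So $Z$ is a
torsion group.
\end{proof}

Let $Q_d$ be the Euler lattice with exceptional basis $(a_1,\dots,a_d)$ and
with $\chi(a_k,a_l)=1$ for $k\leq l$. We consider the two exceptional bases
\[
E_0:=(E\otimes a_1,\dots,E\otimes a_d),\qquad
E_0':=(E'\otimes a_1,\dots,E'\otimes a_d)
\]
of $L_0:=L\otimes Q_d$. The basis $E_0$ is connected. We have $E_0'\prec E_0$,
because $A_E(e_i)\otimes a_k\subset A_{E_0}(e_i\otimes a_k)$. So the
constructions above apply to this pair.

\begin{lem}\label{lem:copies}
If $d$ is the order of $[E]^{-1}[E']$, then $[E_0]=[E'_0]$ in
$\widetilde W(E_0)$.
\end{lem}

\begin{proof}
Put $z_k:=[E\otimes a_k]^{-1}[E'\otimes a_k]\in\widetilde W(E_0)$. By Lemma
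\ref{lem:coxeter}, this element acts trivially on $V(E_0)$, so it is central.
Lemma \ref{lem:swap}(2) gives
\[
[E\otimes a_k][E'\otimes a_{k+1}]=[E'\otimes a_k][E\otimes a_{k+1}],
\]
that is, $z_{k+1}=z_k$. Hence $[E_0']=[E_0]z_1^d$.

The inclusion of the first block induces an embedding $V(E)\to V(E_0)$. It
preserves $q$, and it sends the basis of roots of $V(E)$ into that of $V(E_0)$.
So it induces a homomorphism $\widetilde W(E)\to\widetilde W(E_0)$, which sends
$[E]^{-1}[E']$ to $z_1$. Therefore $z_1^d=1$.
\end{proof}

\subsection{From relations to moves}\label{sec:spare}

Let $Y^m$ be the sequence obtained from $Y$ by repeating each member $m$ times
in a row.

\begin{lem}\label{lem:spare}
Suppose that $[E]=[E']$ in $\widetilde W$. For every large odd integer $m$, we
have $(E,Y^m)\sim(E',Y^m)$ as sequences of roots of $V$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:twin} we have $(E,Y^m)\sim(E,Y,T)$, where the reserve $T$
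consists of $(m-1)/2$ twins $(y,y)$ for each $y\in Y$. The reflections in
$(E,Y)$ generate $W$. So a twin $(y,y)$ of $T$ can be replaced by $(v,v)$ for
any $v\in Wy$. Every orbit in $\Delta$ meets $Y$. We turn $r$ of the twins into
$(e_1,e_1),\dots,(e_r,e_r)$ and we set them aside. Together with $Y$, they
generate $W$ whatever happens to the first segment.

By hypothesis, $E$ is turned into $E'$ by moves, deletions of twins, and a
finite number $c$ of insertions of twins. Assume that $(m-1)/2\geq r+c$. We
perform an insertion of $(v,v)$ by taking from the reserve a twin in the orbit
of $v$, turning it into $(v,v)$, and moving it into place. We perform a
deletion by moving the twin to the reserve. In this way we reach $(E',Y,T')$,
where $T'$ is a sequence of twins which includes those set aside.

Moves do not change the number of members lying in a given $W$-orbit. This
number is the same for $E$ and for $E'$, since $e'_j$ and $e_{\sigma(j)}$ lie
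in the same orbit by Proposition \ref{prop:group}(1). So $T$ and $T'$ have the
same number of twins in each orbit. By Proposition \ref{prop:group}(2), the
reflections in $(E',Y)$ generate $W$. Hence
$(E',Y,T')\sim(E',Y,T)\sim(E',Y^m)$.
\end{proof}

\section{Change of basis in a tensor product}\label{sec:lift}

This section is devoted to the proof of the following proposition.

\begin{prop}\label{prop:main}
Suppose that $E$ is connected and that $E'\prec E$. There is an Euler lattice
with an exceptional basis $(D,B)$, where the segment $D$ is not empty, such
that
\[
(E\otimes D,E\otimes B)\sim(E'\otimes D,E\otimes B).
\]
\end{prop}

Choose $d$, $L_0$, $E_0$ and $E'_0$ as in Lemma \ref{lem:copies}. In this
section, $V$, $Y$ and $W$ are those attached to $E_0$. So $Y$ is a union of
mutually orthogonal sets $Y_{ik}$, one for each member $e_i\otimes a_k$ of
$E_0$. By Lemmas \ref{lem:copies} and \ref{lem:spare}, there is an odd integer
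$m\geq5$ such that
\begin{equation}\label{eq:inV}
(E_0,Y^m)\sim(E'_0,Y^m)\quad\text{in }V .
\end{equation}

\subsection{Lifting the roots}

Write $Y^m=(y_1,\dots,y_t)$, with $y_s\in Y_{i(s)k(s)}$. We extend $Q_d$ to an
Euler lattice with exceptional basis $(a_1,\dots,a_d,B)$, where
$B=(b_1,\dots,b_t)$, by putting $\chi(b_s,b_{s'}):=(y_s,y_{s'})$ for $s<s'$ and
\[
\chi(a_l,b_s):=
\begin{cases}
\chi(a_l,a_{k(s)})&\text{if }
y_s=\alpha_{i(s)k(s)}+\overline{e_{i(s)}\otimes a_{k(s)}},\\
0&\text{otherwise.}
\end{cases}
\]
Put $\kappa_s:=e_{i(s)}\otimes b_s$ and $K:=(\kappa_1,\dots,\kappa_t)$. This is
a subsequence of $E\otimes B$.

For $x\in L_0$ we have $\chi(x,\kappa_s)=(x,y_s)$. For $s<s'$ we have
$\chi(\kappa_s,\kappa_{s'})=(y_s,y_{s'})$, because both sides vanish unless
$i(s)=i(s')$. Put $\Lambda:=L_0\oplus\langle K\rangle$. The linear map
\[
\pi:\Lambda\to V,\qquad\pi|_{L_0}=\id,\qquad\pi(\kappa_s)=y_s,
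\]
therefore preserves $q$.

Let $R$ be the kernel of $\pi$. For $y\in Y$, let
$\delta_{y,1},\dots,\delta_{y,m-1}$ be the successive differences of the $m$
members of $K$ which lift $y$. As $(E_0,Y)$ is a basis of $V$, these
differences form a basis of $R$. For $\delta\in R$ and $x\in\Lambda$ we have
$\chi(\delta,x)=-\chi(x,\delta)$. So $\chi$ is alternating on $R$, and the left
and right orthogonals of $R$ coincide. The only non-zero products between the
basis vectors of $R$ are
\[
\chi(\delta_{y,j},\delta_{y,j+1})=-\chi(\delta_{y,j+1},\delta_{y,j})=1 .
\]
Since $m-1$ is even, the lattice $R$ is unimodular. Hence
$\Lambda=R\oplus R^\perp$. We let $\Sp(R)$ act on $\Lambda$, trivially on
$R^\perp$. It fixes $L_0$ pointwise, because $R\subset\langle K\rangle$ and
$\chi(\langle K\rangle,L_0)=0$.

\begin{lem}\label{lem:phi}
There is $\varphi\in\Sp(R)$ such that
$(E_0,\varphi^jK)\sim(E_0',\varphi^{j+1}K)$ for all $j\in\ZZ$.
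\end{lem}

\begin{proof}
Apply the moves of \eqref{eq:inV} to $(E_0,K)$. We get an exceptional basis of
$\Lambda$ with the same image as $(E'_0,K)$, hence with the same Gram matrix.
It is therefore equal to $\varphi(E'_0,K)$ for an isometry $\varphi$ of
$(\Lambda,\chi)$ such that $\pi\varphi=\pi$. This isometry preserves $R$ and
$R^\perp$. It is the identity on $R^\perp$, where $\pi$ is injective. This
proves the case $j=0$, and the general case follows by applying $\varphi^j$.
\end{proof}

\subsection{Isometries realized by moves}

\begin{lem}\label{lem:index}
The set $\Gamma:=\{\psi\in\Sp(R)\mid(E_0,\psi K)\sim(E_0,K)\}$ is a subgroup of
finite index of $\Sp(R)$.
\end{lem}

\begin{proof}
It is a subgroup because isometries commute with moves. For $\delta\in R$, put
$\tau_\delta(x):=x+\chi(x,\delta)\delta$. This transvection lies in $\Sp(R)$.

Suppose that $\delta$ is the difference of a twin $(a,a')$ in some sequence $X$
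equivalent to $(E_0,K)$. We claim that $\tau_\delta\in\Gamma$. For any other
member $x$ of $X$, one of the numbers $\chi(x,\delta)$ and $\chi(\delta,x)$
vanishes, so both do and $\tau_\delta x=x$. Moreover
$\chi(a,\delta)=\chi(a',\delta)=1$, so that
\[
(\tau_\delta a,\tau_\delta a')=(a',2a'-a)=(a',-r_{a'}a).
\]
Hence $\tau_\delta X\sim X$, and the claim follows.

Now let $(a,a')$ and $(b,b')$ be two disjoint twins of $(E_0,K)$, in this
order, with differences $\delta$ and $\delta'$. We claim that
$\tau_{\delta+k\delta'}\in\Gamma$ for some $k\neq0$. Use Lemma \ref{lem:twin}
to move these twins to the right end. As $m\geq5$, the images of the other
members still include $E_0$ and $Y$. So we can replace $\pi(a)$ by any vector
of its $W$-orbit, without changing $\delta$ or $(b,b')$. By Proposition
\ref{prop:group}(3), this orbit spans $V\otimes\QQ$. We may thus assume that
$k:=(a,b)\neq0$. By \eqref{eq:twin},
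\[
(a,a',b,b')\sim(a,b,b',a'+k\delta').
\]
Move $b'$ and $b$ to the right across the last member. Then $(a,a'+k\delta')$
is a twin with difference $\delta+k\delta'$, and the first claim applies.

Let $R^+$ be spanned by the $\delta_{y,j}$ with $j$ odd, and $R^-$ by those
with $j$ even. These are complementary Lagrangian sublattices of $R$. The
unipotent radical of the stabilizer of $R^\pm$ is the vector group
$\Sym^2(R^\pm\otimes\QQ)$, in which $\tau_\delta$ corresponds to $\delta^2$.
Two distinct basis vectors $\delta,\delta'$ of $R^\pm$ come from disjoint
twins. The corresponding elements $\delta^2$ and $(\delta+k\delta')^2$ span
this vector group. We conclude by Theorem \ref{thm:horo}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By Lemma \ref{lem:index}, there is $\ell\geq1$ with $\varphi^\ell\in\Gamma$. We
add $(\ell-1)d$ new basis vectors in front of $(a_1,\dots,a_d,B)$, and we get
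an exceptional basis $(D,B)$ where $D$ has length $\ell d$. We define the form
by asking that $\chi(a,a')=1$ whenever $a$ precedes $a'$ in $D$, and that the
new vectors be orthogonal to $B$.

The last $d$ blocks of $E\otimes D$ form $E_0$. As $\varphi^{-\ell}\in\Gamma$,
we have
\[
(E\otimes D,K)\sim(E\otimes D,\varphi^{-\ell}K).
\]
Lemma \ref{lem:phi} replaces $E$ by $E'$ in the last $d$ blocks, and it raises
the exponent of $\varphi$ by one. Lemma \ref{lem:swap}(2) then permutes the
bases $E$ and $E'$ among the blocks, without touching the rest of the sequence.
We use it to bring $E$ into the last $d$ blocks again. After $\ell$ such steps,
we obtain $(E\otimes D,K)\sim(E'\otimes D,K)$. As $K$ is a subsequence of
$E\otimes B$, Lemma \ref{lem:sub} gives the proposition.
\end{proof}

\section{Correspondences}

\subsection{Proof of the lattice correspondence}\label{sec:latticeproof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
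Lemma \ref{lem:type} shows that (2) implies (1). Conversely, suppose that $E$
and $E'$ have the same type.

Assume first that $E$ is connected. By Lemma \ref{lem:type}(1), this means that
the sublattices in its type have finite index. So $E'$ is connected too. Apply
Proposition \ref{prop:main} to $(E,E')$ and to $(E',E)$. We get exceptional
bases $(D,B)$ and $(D',B')$. Let $N$ and $N'$ be the lengths of $D$ and $D'$.

Apply Proposition \ref{prop:universal} to the block sum of the Gram matrices of
these two bases. We get weights $w$ such that $c_1=-1$, and such that $B_w^*$
has subsequences with the same Gram matrices as $(D,B)$ and $(D',B')$. We may
ask that $\mu/2$ be a multiple of $NN'$, and that it exceed the lengths of both
bases.

For a subset $J$ of $B^*_w$, let $F_J$ be the basis obtained from
$E\otimes B_w^*$ by replacing $E$ by $E'$ in the blocks indexed by $J$. Two
consecutive members of $B_w^*$ have product $c_1=-1$. By Lemma
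\ref{lem:swap}(2), the equivalence class of $F_J$ depends only on the
cardinality $k$ of $J$. Denote this class by $F(k)$.

Let $k\leq\mu/2$. We can choose $J$ of cardinality $k$ and disjoint from the
subsequence $(D,B)$. Proposition \ref{prop:main} and Lemma \ref{lem:sub} give
$F_J\sim F_{J\cup D}$, that is, $F(k)=F(k+N)$. Hence $F(0)=F(\mu/2)$.
Exchanging the roles of $E$ and $E'$ gives $F(\mu)=F(\mu/2)$. So
$E\otimes B_w^*\sim E'\otimes B^*_w$. By Lemma \ref{lem:swap}(1), we can
replace $B^*_w$ by $B_w$.

In general, the connected components of $E$ span the sublattices
$L\cap(A_E(e_i)\otimes\QQ)$. These sublattices are determined by the type, and
they are mutually orthogonal on both sides. So $E$ and $E'$ split into
connected bases $E_c$ and $E'_c$ of the same sublattices, and $E_c$ has the
same type as $E'_c$. By Proposition \ref{prop:universal}, one choice of $w$
satisfies the conditions above for all $c$. A mutation of two orthogonal
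members simply exchanges them. So $E\otimes B_w$ is equivalent to the
concatenation of the $E_c\otimes B_w$, and likewise for $E'$. The theorem
follows.
\end{proof}

\subsection{Proof of the quantum correspondence}

The next lemma is Dubrovin's uniqueness theorem for monodromy data
\cite[Lecture 4]{D2}, in the form that we need.

\begin{lem}\label{lem:rigid}
Let $\Xi$ be an isomorphism of classical limits from $M$ to $M'$. Suppose that
it sends a Stokes basis of $M$ to a basis equivalent to a Stokes basis of $M'$.
Then $M'$ is isomorphic to an analytic continuation of $M$.
\end{lem}

\begin{proof}
We continue $M$ along a suitable path, we displace the base point of $M'$
slightly if necessary, and we transport $\Xi$ by the connections. By Section
\ref{sec:frob}, we may then assume that the two germs have the same coordinates
$u$, and that $\Xi$ maps the Stokes basis $(y_i)$ to the Stokes basis
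$(y_i')$.

For each $u$ near the base point, $\Xi$ extends by flatness to an invertible
holomorphic function of $z\in\CC^*\cup\{\infty\}$. Its value $\Xi_\infty$ at
infinity does not depend on $u$. We have
$\Xi(e^{u_i/z}y_i)=e^{u_i/z}y_i'$. So when $z\to0$ in the sector
$|\arg z|<\pi/2+\varepsilon$, the map $\Xi$ tends to the isomorphism
$\Psi_i\mapsto\Psi_i'$. By Definition \ref{defi:classical}(2), it is also
bounded in the opposite sector. Hence $\Xi$ is holomorphic on $\PP^1$, and so
it is constant.

We get $\Xi_\infty\Psi_i=\Psi'_i$. As $\Xi_\infty$ preserves the metric and the
unit, it sends $\partial_{u_i}=g(\mathbf 1,\Psi_i)\Psi_i$ to $\partial_{u_i}$.
Consider the map $M\to M'$ defined by the coordinates $u$. It preserves the
product, the unit and the Euler field $\sum u_i\partial_{u_i}$. Its
differential is $\Xi_\infty$, so it also preserves the metric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quantum}]
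Let $\Xi$ be an isomorphism of classical limits, and use it to identify $L_M$
with $L_{M'}$. The Stokes bases $E$ of $M$ and $E'$ of $M'$ have the same type.
Let $w$ be given by Theorem \ref{thm:lattice}.

Choose the base point of $QH(\PP(w))$ in the small quantum cohomology, with a
large parameter of generic argument. The imaginary parts of its canonical
coordinates $v_k$ are then far apart. Let $B$ be the Stokes basis at this
point. The canonical coordinates of $M\otimes QH(\PP(w))$ are the $u_i+v_k$,
and they are ordered first by $k$ and then by $i$. The tensor products of the
members of $E$ and $B$ have the asymptotics which characterize a Stokes basis.
So the Stokes basis of $M\otimes QH(\PP(w))$ is $E\otimes B$. In the same way,
that of $M'\otimes QH(\PP(w))$ is $E'\otimes B$.

By Proposition \ref{prop:stokes}, the basis $B$ is equivalent to a basis with
the same Gram matrix as $B_w$. Lemma \ref{lem:swap}(1) and the choice of $w$
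give $E\otimes B\sim E'\otimes B$. We conclude by applying Lemma
\ref{lem:rigid} to $\Xi\otimes\id$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dubrovin}]
Let $E$ be the basis of $K_0(\cX)$ given by the full exceptional collection.
Then $E\otimes B_w$ comes from a full exceptional collection on
$\cX\times\PP(w)$. Moves lift to mutations and shifts of such collections, so
(1) follows from Theorem \ref{thm:lattice}.

For (2), let $E'$ be the image in $K_0(\cX)$ of a Stokes basis of $QH(\cX)$,
and take $w$ as in (1). As in the previous proof, the Stokes matrices of
$QH(\cX)\otimes QH(\PP(w))$ are the Gram matrices of the bases equivalent to
$E'\otimes B_w$.
\end{proof}

\subsection{Examples}

\begin{expl}\label{ex:necessary}
The factor $\PP(w)$ is necessary in Theorem \ref{thm:lattice}. Consider
\[
S=\begin{pmatrix}1&-3&-1&-1\\0&1&-13&-13\\0&0&1&2\\0&0&0&1\end{pmatrix},
\qquad
S'=\begin{pmatrix}1&-3&-8&-8\\0&1&-5&-5\\0&0&1&2\\0&0&0&1\end{pmatrix}.
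\]
Let $E=(x_1,x_2,y,y+\delta)$ have Gram matrix $S$, and put $y':=y-2x_1+x_2$.
Then
\[
E':=(x_1+2\delta,\ x_2-7\delta,\ y',\ y'+\delta)
\]
is a basis of the same lattice $L$, with Gram matrix $S'$. Both bases are
primitive. So $S$ and $S'$ become equivalent after tensor product with a Stokes
matrix of some $\PP(w)$.

However, they are not equivalent. The radical of the symmetric form is
$\ZZ\delta$, and the group generated by the reflections acting on $L/\ZZ\delta$
is invariant under moves. For $E$, it contains the element $r_{x_1}r_y$ of
order $3$. For $E'$, it is the Weyl group of the symmetric generalized Cartan
matrix with off-diagonal entries $-3,-8,-5$. This group is a free product of
three groups of order $2$, and it has no element of order $3$.
\end{expl}

\begin{expl}
Let $\cX$ be the blow-up of $\PP^2$ in ten general points, with exceptional
curves $C_i$ and hyperplane class $H$. Consider the full exceptional collection
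\[
(\cO,\cO(C_1),\dots,\cO(C_{10}),\cO(H),\cO(2H)).
\]
We have $\chi(\cO,\cO(C_i))=1$. The products of $\cO$ and $\cO(C_i)$ with
$\cO(H)$ are $3$ and $2$, and their products with $\cO(2H)$ are $6$ and $5$. So
this collection is primitive. J.~Krah \cite{Kr} found an exceptional collection
on $\cX$ with the same Euler matrix which is not full. By Corollary
\ref{cor:dubrovin}, the product of his collection with
$(\cO,\dots,\cO(\mu-1))$ has, for some $w$, exactly the same classes as a full
exceptional collection on $\cX\times\PP(w)$.
\end{expl}

\begin{rem}
Let $\cX$ and $\cX'$ have convergent and semisimple quantum cohomology, with
primitive Stokes bases which span the $\widehat\Gamma$-lattices. Suppose that
there is a graded linear isometry between their orbifold cohomologies which
preserves the unit, the cup product by $c_1$ and the $\widehat\Gamma$-lattice.
It need not be a ring homomorphism. Composing it with the fundamental solutions
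of \cite{I} gives an isomorphism of classical limits. So, for some $w$, the
genus $0$ Gromov--Witten potentials of $\cX\times\PP(w)$ and
$\cX'\times\PP(w)$ agree up to analytic continuation, an affine change of
variables and quadratic terms.
\end{rem}

\end{document}
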